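\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
\textbf{Two Limit Laws for Sparse Random Matrices with Small Spectral Gaps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $A$ be the adjacency matrix of a random graph on $n$ vertices with independent edges, mean degree $d$, and a vertex-transitive law. The Füredi--Komlós central limit theorem for $\lambda_1(A)$ is known in mean-field models, where the spectral gap of $\E[A]$ dominates $\|A-\E[A]\|\asymp\sqrt d$. This paper proves it under a condition on the spectrum of $\E[A]$ that allows gaps of order $\sqrt{d\log n/n}$. For percolation of range $W\ge\sqrt{\log n}$ on the $k$-dimensional torus of side $L$, with $d\gg\log n$, the exact threshold is found: the CLT holds if and only if $dW^4\gg L^{4-k}$, hence always when $k\ge4$. Below the threshold, the leading eigenvector localizes. At the threshold, for $d$ at least a fixed power of $\log n$, the largest eigenvalues converge to those of the Anderson Hamiltonian with white noise potential, in each of the dimensions $k=1,2,3$.
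\end{abstract}

\section{Introduction}

Let $A=(a_{xy})$ be the adjacency matrix of a random graph on $n$ vertices, with eigenvalues $\lambda_1(A)\ge\dots\ge\lambda_n(A)$. Denote its average degree by $\bar d=\frac1n\sum_{x,y}a_{xy}$, and let $\sigma^2=\Var(\bar d)$. For $G(n,p)$ with $p$ fixed, Füredi and Komlós~\cite{FK} discovered that $\lambda_1(A)$ fluctuates like $\bar d$. In the form
\begin{equation}\label{clt}
\frac{\lambda_1(A)-\E[\lambda_1(A)]}{\sigma}\Rightarrow N(0,1),
\end{equation}
their result was extended to $np\ge(\log n)^{6+c}$ by Erdős et al.~\cite{EKYY} through local laws, and to $np\ge C(\log n)^4$ by Diaconu~\cite{D} through the method of moments. Chakrabarty et al.~\cite{CCH} obtained Gaussian fluctuations for inhomogeneous graphs given by a fixed kernel of finite rank. In all these models, the largest eigenvalue of $\E[A]$ is separated from the rest by much more than $\|A-\E[A]\|$, so that $\lambda_1(A)$ can be expanded in powers of the noise.

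This separation is lost when the graph has geometry. If edges join only nearby points of a large torus, the gap of $\E[A]$ can be a negative power of $n$, whereas the norm of the noise is at least of order one. For \emph{centered} band matrices of size $n$, Sodin~\cite{So} showed that the mean-field behavior of the extreme eigenvalues persists down to band widths of order $n^{5/6}$. The present paper answers the corresponding question for the Perron eigenvalue: how far from mean field does (\ref{clt}) hold, and what replaces it?

Call $P=(p_{xy})$ a \emph{transitive profile} if it is symmetric, irreducible, zero on the diagonal, and invariant under a transitive group of permutations of the vertices. Throughout, $(a_{xy})_{x<y}$ are independent Bernoulli variables with means $p_{xy}\le1-\kappa$, for a fixed $\kappa\in(0,\frac12]$. Let $d=\sum_yp_{xy}$, so that $2\kappa d/n\le\sigma^2\le2d/n$. Let $0=\gamma_1<\gamma_2\le\dots\le\gamma_n\le2d$ be the eigenvalues of $\cL=d-P$, and
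\[B=\frac dn\sum_{j\ge2}\frac1{\gamma_j^2}.\]
The product $dB$ is the bubble diagram of the random walk with transition matrix $P/d$. Lastly, $\psi\ge0$ is an eigenvector for $\lambda_1(A)$ with $\frac1n\sum_x\psi(x)^2=1$.

\begin{theorem}\label{th1}
There exist universal $c_0,C>0$ such that for any transitive profile with $B\log n\le c_0$,
\begin{equation}\label{var}
\Var(\lambda_1(A)-\bar d)\le CB\cdot\frac dn,
\end{equation}
and with probability at least $1-n^{-10}$,
\begin{equation}\label{vec}
\max_x|\psi(x)-1|+\max_{j\ge2}\Big|\frac{\lambda_1(A)-\lambda_j(A)}{\gamma_j}-1\Big|\le C\sqrt{B\log n}.
\end{equation}
In particular, (\ref{clt}) holds along any sequence of such profiles with $n\to\infty$.
\end{theorem}

For $G(n,p)$ and for percolation on transitive expanders, $B\asymp1/d$, and the hypothesis is $d\ge C\log n$. This includes the range $np\gg\log n$ in the conjecture recalled in \cite{D}. The main content of the theorem lies in profiles with small gaps. When the sum defining $B$ is comparable with its first term, the hypothesis reads $\gamma_2\ge C\sigma\sqrt{\log n}$, which is smaller than the norm of the noise by a factor of almost $\sqrt n$. The logarithm cannot be dropped in general: $\psi$ may localize when $B\log n\to\infty$ arbitrarily slowly (see the end of section~\ref{s2}).

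In Euclidean geometry the logarithm can be removed. The \emph{band model} has vertex set $(\mathbb Z/L\mathbb Z)^k$ with $k$ fixed, so $n=L^k$, and
\[p_{xy}=p\cdot1_{0<|x-y|\le W},\]
where $|\cdot|$ is the periodic sup norm and $1\le W<L/2$ is an integer. Thus $d=pD$ for $D=(2W+1)^k-1$. The gap $\gamma_2$ is of order $g$, and the relevant parameter is $\beta$, where
\begin{equation}\label{beta}
g=\frac{dW^2}{6L^2},\qquad\beta=\frac\sigma g,\qquad\beta^2=\frac{72(1-p)L^{4-k}}{dW^4}.
\end{equation}

\begin{theorem}\label{th2}
Consider the band model with $n\to\infty$ and $d/\log n\to\infty$.

(a) If $\beta\to0$, which is automatic for $k\ge4$, then (\ref{clt}) holds and $\max_x|\psi(x)-1|\to0$ in probability.

(b) If $\beta\to\beta_0\in(0,\infty)$, then $\Var(\lambda_1(A))=O(\sigma^2)$, and there exist $c,C>0$ such that for $t\ge C$ and $n\ge n(t)$,
\[\exp(-Ct^{2-k/2})\le\PP(\lambda_1(A)-\E[\lambda_1(A)]>t\sigma)\le\exp(-ct^{2-k/2}).\]

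(c) If $\beta\to\infty$ and $W\ge\sqrt{\log n}$, then $\sup_{a\in\mathbb R}\PP(|\lambda_1(A)-a|\le K\sigma)\to0$ for every $K>0$. Furthermore, for every $\alpha\in(0,1)$, with probability tending to one some ball of radius $\alpha L$ carries a fraction at least $1-\alpha$ of $\sum_x\psi(x)^2$.
\end{theorem}

The condition $W\ge\sqrt{\log n}$ is a restriction only for $k=3$, since $(3W)^k\ge d$. Subject to it, passing to subsequences shows that \emph{(\ref{clt}) holds if and only if $\sigma=o(\gamma_2)$}. For constant $p$, the critical band widths in dimensions $1,2,3$ are $L^{3/5},L^{1/3},L^{1/7}$.

The limit in (b) can be identified. For $k\le3$, let $\Xi$ be white noise on $\mathbb T^k=(\mathbb R/\mathbb Z)^k$. Fix an even, smooth probability density $\varphi$ supported in the unit ball, and put $\varphi_r=r^{-k}\varphi(\cdot/r)$. Denote by $\Lambda^{\beta,r}_1\ge\Lambda^{\beta,r}_2\ge\dots$ the eigenvalues of $\Delta+\beta\,\Xi*\varphi_r$. There are constants $c_{\beta,r}$ such that $(\Lambda_j^{\beta,r}-c_{\beta,r})_j$ converges in law as $r\to0$. The limit $(\Lambda_j^\beta)_j$ is the spectrum of the \emph{Anderson Hamiltonian} $\Delta+\beta\Xi$. This is theorem 1 of Labbé~\cite{L} after rescaling; the cases $k=1,2$ go back to \cite{FN}, \cite{AC}.

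\begin{theorem}\label{th3}
In the band model, suppose $n\to\infty$, $\beta\to\beta_0\in(0,\infty)$, and $d\ge(\log n)^{300}$. Then for every $J\in\mathbb N$,
\[\Big(\frac{\lambda_j(A)-\E[\lambda_1(A)]}{g}\Big)_{j\le J}\Rightarrow\big(\Lambda_j^{\beta_0}-\E[\Lambda_1^{\beta_0}]\big)_{j\le J}.\]
\end{theorem}

The exponent $300$ has not been optimized. No limit law is proved in regime (c), where McKean's theorem~\cite{Mc} suggests a Gumbel distribution.

The closest precedents outside random graphs concern a deterministic lattice Laplacian perturbed by a small independent potential. Biskup et al.~\cite{BFK} proved Gaussian eigenvalue fluctuations when the potential is of the order of the gap, and Chouk et al.~\cite{CGP} obtained the Anderson Hamiltonian as a limit in dimension two; see Gabriel and Rosati~\cite{GR} for the weakly coupled model in dimension four. In the present setting the randomness lies in the hopping terms and is not small. An expansion of $\E[\lambda_1(A)]$ gains only powers of $d$, which may be logarithmic in $n$, while the required accuracy is about $n^{-1/2}$.

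The proofs use no expansion. They follow the landscape function $(z-A)^{-1}\one$ of Filoche and Mayboroda~\cite{FM} as $z$ decreases towards $\lambda_1(A)$. If this function is nearly constant, then $z-A$ is comparable with $\cL$ plus a constant, and Nash's method~\cite{N} bounds its inverse. That bound makes each value of the landscape concentrate, and by transitivity all values concentrate around the same number. The landscape is therefore flatter than was assumed, and $z$ can be lowered further. The centering never has to be computed. Random landscapes were studied in \cite{DGM}, and the use of concentration in place of diagrams has a precedent for singular SPDEs in \cite{LOTT}.

Sections~\ref{s2}, \ref{s3}, and \ref{s4} contain the proofs of Theorems~\ref{th1}, \ref{th2}, and \ref{th3}, respectively.

\section{Eigenvalue CLT}\label{s2}

Inner products and norms are normalized: $\ip f{f'}=\frac1n\sum_xf(x)f'(x)$ and $\|f\|_q^q=\frac1n\sum_x|f(x)|^q$. Let $1_x$ be the indicator of $x$ and $\delta_x=n1_x$, so that $\ip{\delta_x}f=f(x)$. Functions also act as multiplication operators, and $\lambda_j=\lambda_j(A)$. In this section $c,C>0$ are universal and may change from line to line. For $\eta>0$, let
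\[\nu(\eta)=\sum_{j\ge1}\frac{\eta^2}{(\gamma_j+\eta)^2},\qquad b(\eta)=\frac{d\,\nu(\eta)}{n\eta^2}.\]
The function $b$ decreases, and $b(\eta/2)\le4b(\eta)$.

Let $\varrho$ be the largest effective resistance $(1_x-1_y)^T\cL^+(1_x-1_y)$ among pairs with $p_{xy}>0$. The pseudoinverse $\cL^+$ has constant diagonal, whereby
\[\frac1d\le\varrho\le\frac4n\sum_{j\ge2}\frac1{\gamma_j}\le8B.\]
Assume from now on that $\epsilon_0:=10\sqrt{\varrho\log n}\le\frac12$; in particular $d\ge400\log n$. Let $\cL_A=\operatorname{diag}(A\one)-A$, and
\[\Omega=\{\|A\one-d\|_\infty\le\epsilon_0d,\quad(1-\epsilon_0)\cL\preceq\cL_A\preceq(1+\epsilon_0)\cL\}.\]
The matrix Chernoff inequality (theorem 1.1 in \cite{T}) concerns a sum of independent positive semidefinite matrices of dimension at most $n$ and norm at most $\varrho$. If the sum has mean equal to the identity, then its spectrum lies in $[1-\epsilon_0,1+\epsilon_0]$ with probability at least $1-2ne^{-\epsilon_0^2/(3\varrho)}$. Apply this on $\one^\perp$ to $\cL^{-1/2}\cL_A\cL^{-1/2}$, as in Spielman and Srivastava~\cite{SS}, and use the scalar inequality for the degrees, to get $\PP(\Omega^c)\le n^{-30}$.

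In what follows, subsection
\begin{itemize}
\item \ref{s21} gives a concentration inequality for functions controlled only on an event;
\item \ref{s22} derives the deterministic consequences of a flat landscape;
\item \ref{s23} propagates flatness to smaller $z$;
\item \ref{s24} deduces Theorem~\ref{th1}.
\end{itemize}

\subsection{Concentration on an Event}\label{s21}

Write $|A-A'|$ for the entrywise absolute value. The next lemma adapts Marton's coupling~\cite{Ma} to sparse variables.

\begin{lemma}\label{conc}
Let $S\subset\Omega$ with $\PP(S)\ge\frac12$, and $F:S\to\mathbb R$. Suppose that for each $A\in S$ there is $w_A\ge0$ with $\|w_A\|_2\le G$ and
\[|F(A)-F(A')|\le\ip{w_A}{|A-A'|\one}\qquad\text{for all }A'\in S.\]
Then for $1\le q\le d$,
\[\E\big[\,|F-\E[F\mid S]|^q\mid S\big]^{1/q}\le CG\sqrt{qd/n}.\]
\end{lemma}

\begin{proof}
Order the pairs $e=xy$ with $p_e>0$, and let $c_e(A)=(w_A(x)+w_A(y))/n$. On $S$,
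\begin{equation}\label{weights}
\sum_e(a_e+p_e)c_e(A)^2\le6dG^2/n,\qquad c_e(A)\le2G/\sqrt n.
\end{equation}
Take nonempty $S_1,S_2\subset S$, and couple $X\sim\PP(\cdot\mid S_1)$ with $Y\sim\PP(\cdot\mid S_2)$ as follows. Let $s_e=\PP(X_e=1\mid X_{<e})$ and $t_e=\PP(Y_e=1\mid Y_{<e})$. Sample all of $X$, and then obtain each $Y_e$ in turn by flipping $X_e$ with probability
\[\pi_e=X_e\frac{(s_e-t_e)_+}{s_e}+(1-X_e)\frac{(t_e-s_e)_+}{1-s_e}.\]
Given $\mathcal F_e=\sigma(X_{<e},Y_{<e})$, the variables $X_e,Y_e$ have means $s_e,t_e$, so $Y$ has the required law.

Let $H_e$ be the sum of the relative entropies of Bernoulli$(s_e)$ and Bernoulli$(t_e)$ with respect to Bernoulli$(p_e)$. By the chain rule, $\E[\sum_eH_e]=H:=-\log(\PP(S_1)\PP(S_2))$. Relative entropy dominates squared Hellinger distance, so
\[(\sqrt{s_e}-\sqrt{t_e})^2+(\sqrt{1-s_e}-\sqrt{1-t_e})^2\le2H_e,\qquad t_e\le2p_e+2H_e.\]
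There are three cases, each determined by $\mathcal F_e$.

\underline{Case 1:} $t_e\le s_e$. Then $\pi_e=X_e\pi_e$, and $\E[\pi_e^2\mid\mathcal F_e]=(s_e-t_e)^2/s_e\le8H_e$.

\underline{Case 2:} $t_e>s_e$ and $H_e\ge p_e$. Then $\E[\pi_e\mid\mathcal F_e]\le t_e\le4H_e$.

\underline{Case 3:} $t_e>s_e$ and $H_e<p_e$. Treating $s_e\le\frac12$ and $s_e>\frac12$ separately,
\[\E[\pi_e^2\mid\mathcal F_e]=\frac{(t_e-s_e)^2}{1-s_e}\le16t_eH_e\le64p_eH_e.\]

Use Cauchy--Schwarz with the first bound in (\ref{weights}) in Cases 1 and 3, and the second bound in Case 2:
\[\E|F(X)-F(Y)|\le\E\Big[\sum_ec_e(X)\pi_e\Big]\le CG(\sqrt{dH}+H)/\sqrt n.\]
Let $m$ be a median of $F$ given $S$. Choose $S_1=\{F\ge m+u\}$ and $S_2=\{F\le m\}$, which has probability at least $\frac14$, and argue symmetrically for the lower tail. This gives
\[\PP\big(|F-m|>CG(\sqrt{dK}+K)/\sqrt n\mid S\big)\le16e^{-K}\qquad\text{for all }K>0.\]
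Integration yields the claim with $m$ in place of $\E[F\mid S]$, which suffices.
\end{proof}

\subsection{Flat Landscapes}\label{s22}

For $z>\lambda_1$, the matrix $R_z=(z-A)^{-1}=\int_0^\infty e^{-s(z-A)}ds$ has nonnegative entries. Call $A$ \emph{$(z,\eta,\epsilon)$-flat} if $A\in\Omega$, $z>\lambda_1$, and
\[\Big|\frac1{(R_z\one)(x)}-\eta\Big|\le\epsilon\eta\qquad\text{for all }x.\]
In this situation, write $R=R_z$ and $h=\eta R\one$. If $\epsilon\le\frac12$, then $\frac23\le h\le2$ and $|h-1|\le2\epsilon$. Since $(z-A)h=\eta\one$, expanding the square gives the ground state identity (cf.~\cite{ADFJM})
\begin{equation}\label{gs}
\ip{hf}{(z-A)hf}=\frac1{2n}\sum_{x,y}a_{xy}h(x)h(y)(f(x)-f(y))^2+\eta\ip h{f^2}.
\end{equation}

\begin{lemma}\label{flat}
Suppose $A$ is $(z,\eta,\epsilon)$-flat with $\epsilon\le\frac12$.

(a) $|z-\lambda_1-\eta|\le\epsilon\eta$. If $\epsilon\eta<\eta'\le\eta$, then $A$ is $(z-\eta+\eta',\eta',\epsilon\eta/\eta')$-flat.

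(b) For $f\ne0$, the ratio of (\ref{gs}) to $\ip f{(\cL+\eta)f}$ lies in $[\frac15,6]$ and equals $1+O(\epsilon+\epsilon_0)$.

(c) $\|\eta Rf\|_\infty\le C\nu(\eta)^{1/q}\|f\|_q$ for $q\ge2$.

(d) If $\phi\ge0$ and $A\phi\ge\lambda\phi$, then $\|\phi\|_\infty\le C\eta^{-1}(z-\lambda)\nu(\eta)^{1/2}\|\phi\|_2$.
\end{lemma}

\begin{proof}
(a) The first claim follows from $(z-\lambda_1)\ip\psi{R\one}=\ip\psi\one$. Let $\eta_\pm=(1\pm\epsilon)\eta$ and $u=\eta-\eta'<\eta_-$. Positivity gives $\eta_+^{-m}\le R^m\one\le\eta_-^{-m}$. Hence $R_{z-u}\one=\sum_{m\ge0}u^mR^{m+1}\one$ lies between $(\eta_+-u)^{-1}$ and $(\eta_--u)^{-1}$.

(b) This is immediate from (\ref{gs}) and the definition of $\Omega$.

(c) Fix $x$, and let $v_s=e^{-s(z-A)}\delta_x\ge0$ and $y(s)=\|v_s\|_2^2$. As $\frac{d}{ds}\ip h{v_s}=-\eta\ip\one{v_s}\le0$, one has $\|v_s\|_1\le3$. Let $N(\mu)=|\{j:\gamma_j+\eta\le\mu\}|$. The corresponding spectral projection of $\cL$ has constant diagonal by transitivity, so its entries are bounded by $N(\mu)/n$. Therefore
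\[\ip f{(\cL+\eta)f}\ge\mu\big(\|f\|_2^2-N(\mu)\|f\|_1^2\big).\]
For $f=v_s/h$, this and (b) give $y'\le-c\mu(y-CN(\mu))$ for all $\mu>0$. Integrate over $[s/2,s]$ with $\mu=C'/s$ and $C'$ large:
\[y(s)\le\tfrac18y(s/2)+CN(C'/s).\]
Multiply by $s$ and integrate. The finite quantity $I=\int_0^\infty sy(s)ds=\frac14\|R\delta_x\|_2^2$ then satisfies $I\le\frac12I+C\sum_j(\gamma_j+\eta)^{-2}$, that is,
\begin{equation}\label{green}
\|R\delta_x\|_2\le C\nu(\eta)^{1/2}/\eta.
\end{equation}
This is the case $q=2$. The case $q=\infty$ follows from $h\le2$, and interpolation gives the rest.

(d) Positivity of $R$ yields $\phi\le(z-\lambda)R\phi$, and (c) applies.
\end{proof}

\subsection{Propagation of Flatness}\label{s23}

Call an event \emph{invariant} if it is preserved by the transitive group. Flatness with given parameters is an invariant event.

\begin{lemma}\label{step}
Let $S$ be invariant with $\PP(S)\ge\frac12$, and suppose every $A\in S$ is $(z,\eta,\frac12)$-flat. Then $m=\E[h(x)\mid S]$ does not depend on $x$, and for $1\le q\le d$,
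\[\E[\|h-m\|_q^q\mid S]^{1/q}\le C\sqrt{qb(\eta)},\qquad\PP\big(\|h-m\|_q>C\sqrt{qb(\eta)}\mid S\big)\le e^{-q}.\]
\end{lemma}

\begin{proof}
For $A,A'\in S$, the resolvent identity gives $h(x)-h'(x)=\ip{R\delta_x}{(A-A')h'}$. Apply Lemma~\ref{conc} with $w_A=2R\delta_x$ and (\ref{green}), average over $x$, and use Markov's inequality.
\end{proof}

\begin{proposition}\label{p1}
There is $c_1>0$ such that if $0<\eta\le d$ and $b(\eta)\log n\le c_1$, then for some deterministic $z$, with probability at least $1-n^{-10}$, $A$ is $(z,\eta,\epsilon)$-flat with $\epsilon=C\sqrt{b(\eta)\log n}\le\frac14$.
\end{proposition}

\begin{proof}
Let $\eta_i=2^{I-i}\eta$ for $0\le i\le I$, where $\eta_0\in(4d,8d]$. Since $d/(n\eta^2)\le b(\eta)\le1$, one has $I\le C\log n$. For $z_0=d+\eta_0$, the entries of $(z_0-A)\one$ are within $d$ of $\eta_0$ on $\Omega$. Applying $R_{z_0}$ shows that $A$ is $(z_0,\eta_0,\frac14)$-flat on $\Omega$.

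Suppose $i<I$, and $A$ is $(z_i,\eta_i,\frac14)$-flat with probability at least $1-(i+1)n^{-30}$. Use Lemma~\ref{step} with $q=30\log n$, for which $\|\cdot\|_\infty\le2\|\cdot\|_q$. Outside a further event of probability $n^{-30}$, $A$ is $(z_i,\eta_i/m,C\sqrt{b(\eta)\log n})$-flat, where $\frac34\le1/m\le\frac54$. Lemma~\ref{flat}(a) passes from $\eta_i/m$ to $\eta_{i+1}$, at a deterministic $z_{i+1}$, and multiplies the error by at most $\frac52$. The new error is $C\sqrt{b(\eta)\log n}$ with $C$ independent of $i$. It is at most $\frac14$ for $c_1$ small, which closes the induction.
\end{proof}

\subsection{Asymptotic Law of $\lambda_1(A)$}\label{s24}

Once $\eta$ is of the order of the gap, the landscape approximates $\psi$.

\begin{lemma}\label{perron}
Let $K\ge1$, $\eta\le K\gamma_2$, and $\nu(\eta)\le K$. If $A$ is $(z,\eta,\epsilon)$-flat, $\epsilon+\epsilon_0\le c(K)$, and $|m-1|\le2\epsilon$, then for all $x$,
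\[|\psi(x)-1|\le C(K)\big(|h(x)-m|+\|h-m\|_2\big).\]
\end{lemma}

\begin{proof}
Let $u=\|h-m\|_2$. By Lemma~\ref{flat}(b) and the min-max principle, $z-\lambda_j=(1+O(\epsilon+\epsilon_0))(\gamma_j+\eta)$. Thus $z-\lambda_j-\eta/m\ge\eta/(2K)$ for $j\ge2$. Because $(z-A-\eta/m)h=\eta(1-h/m)$, the component of $h$ orthogonal to $\psi$ has norm $O(u)$. The same then holds for $\one$, whereby $\|\psi-1\|_2=O(u)$. In
\[\psi=\frac{z-\lambda_1}\eta\,h+(z-\lambda_1)R(\psi-1),\]
the last term is uniformly $O(u)$ by Lemma~\ref{flat}(c). Averaging this identity gives $(z-\lambda_1)m/\eta=1+O(u)$, and the claim follows.
\end{proof}

The link with the eigenvalue is the Efron--Stein inequality $\Var(F)\le\sum_e\E[(F(A)-F(A^e))_+^2]$, where $A^e$ has $a_e$ replaced by an independent copy $a'_e$. For $F=\lambda_1-\bar d$ and $e=xy$, testing $A^e$ against $\psi$ gives
\[F(A)-F(A^e)\le\tfrac2n(a_e-a_e')(\psi(x)\psi(y)-1).\]
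Now $\E[(a_e-a'_e)^2\mid A]\le a_e+p_e$, and $\psi(x)\psi(y)$ lies between $\psi(x)^2$ and $\psi(y)^2$. Since also $\|\psi^2-1\|_2^2\le\|\psi\|_\infty^2\le n$,
\begin{equation}\label{es}
\Var(\lambda_1-\bar d)\le\frac{12d}n\,\E[\|\psi^2-1\|_2^2]+8n\PP(\Omega^c).
\end{equation}
Lindeberg's theorem gives $(\bar d-d)/\sigma\Rightarrow N(0,1)$. Hence (\ref{clt}) holds whenever $\E[\|\psi^2-1\|_2^2]\to0$.

\begin{proof}[Proof of Theorem~\ref{th1}]
Note that $\epsilon_0\le C\sqrt{B\log n}$, and that $n$ is large when $c_0$ is small. Define $\eta$ by $\eta^{-2}=\sum_{j\ge2}\gamma_j^{-2}$. Then $\eta\le\min(\gamma_2,d)$, $\nu(\eta)\le2$, and $b(\eta)\le2B$. Proposition~\ref{p1} and Lemma~\ref{perron} with $m=1$ bound the first term in (\ref{vec}). The second is bounded through the min-max principle, the definition of $\Omega$, and
\begin{equation}\label{gs2}
\ip{\psi f}{(\lambda_1-A)\psi f}=\frac1{2n}\sum_{x,y}a_{xy}\psi(x)\psi(y)(f(x)-f(y))^2.
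\end{equation}
Lemma~\ref{step} with $q=2$, and Lemma~\ref{perron} with the corresponding $m$, yield $\E[\|\psi^2-1\|_2^2]\le CB+n^{-9}$. As $B\ge1/(8d)$, (\ref{es}) gives (\ref{var}). Lastly, $B\le c_0/\log n\to0$ implies (\ref{clt}).
\end{proof}

To see that the logarithm is needed, take $m$ blocks of $m$ vertices, with $p_{xy}=\frac12$ inside blocks and $p_{xy}=\gamma/n$ between them, where $1\ll\gamma\ll\sqrt{\log n}$. Then $B\asymp\gamma^{-2}$. The following statements hold with probability tending to one. The edges between blocks form a matrix of norm $o(\sqrt{\log n})$, since by \cite{KS} the norm of $G(n,\gamma/n)$ is asymptotic to the larger of $\gamma$ and the square root of its maximal degree. Some block has average degree at least $m/2+2c\sqrt{\log n}$. Hence a fraction $1-o(1)$ of the mass of $\psi^2$ lies in blocks whose largest eigenvalue exceeds $m/2+c\sqrt{\log n}$. By \cite{FK}, there are only $o(m)$ such blocks.

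\section{Band Threshold}\label{s3}

This section proves Theorem~\ref{th2}; constants may now depend on $k,\kappa$. The eigenvectors of $\cL$ are $e_\xi(x)=e^{2\pi i\xi\cdot x/L}$ for $\xi\in\mathbb Z^k\cap(-L/2,L/2]^k$, with eigenvalues
\begin{equation}\label{symbol}
\gamma_\xi=p\sum_{|y|\le W}\big(1-\cos(2\pi\xi\cdot y/L)\big)\asymp\min(d,g|\xi|^2).
\end{equation}
The lower bound holds because the normalized Dirichlet kernel of order $W$ has modulus at most $1-c\min(1,W^2u^2)$ at $u\in[-\frac12,\frac12]$. For $|y|\le W$, (\ref{symbol}) gives $|1-e_\xi(y)|^2\le C\gamma_\xi/d$. Thus $\varrho\le C/d$ and $\epsilon_0\le C\sqrt{\log n/d}\to0$. Moreover,
\[B\le\frac Cd+\frac{C(L/W)^{4-k}}{dW^k}\sum_{0<|\xi|\le L/W}|\xi|^{-4}.\]
For $k\ge4$ this is $O(1/d)$, using $W^4\ge c\log n$ when $k=4$. For $k\le3$ it is $O(1/d+\beta^2)$. Theorem~\ref{th1} therefore settles the cases in which $k\ge4$ or $d\beta^2$ is bounded. By passing to subsequences, assume henceforth that $k\le3$ and $d\beta^2\to\infty$.

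Let $\theta=2-k/2\in[\frac12,\frac32]$ and $t_0=(d\beta^2)^{1/\theta}$. From (\ref{symbol}) and (\ref{beta}),
\begin{equation}\label{bt}
b(tg)\le C(\beta^2t^{-\theta}+1/d)\quad(t\ge1),\qquad\nu(tg)\le Ct^{k/2}\quad(1\le t\le t_0),
\end{equation}
\begin{equation}\label{units}
\beta^2(g/d)^\theta\asymp\frac1{dW^k}.
\end{equation}
In particular $t_0g=o(d)$, because $W\to\infty$.

\subsection{Removing the Logarithm}

The union bound in Proposition~\ref{p1} can be replaced by the smoothing estimate in Lemma~\ref{flat}(c). The errors then accumulate from one scale to the next, but they are summable for $k\le3$.

\begin{proposition}\label{p2}
There exist $c_2,C_2>0$ such that the following holds for $n$ large. If $1\le t\le t_0$ and $C_2+\log t\le q\le c_2t^\theta/\beta^2$, then for some deterministic $z$, with probability at least $1-Ce^{-q}-n^{-10}$, $A$ is $(z,tg,\epsilon)$-flat with
\[\epsilon=C\beta\sqrt{qt^{-\theta}}+C\sqrt{\log n/d}\le\tfrac12.\]
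\end{proposition}

\begin{proof}
Proposition~\ref{p1} gives flatness at $\eta=t_0g$ with error $C\sqrt{\log n/d}$. Suppose $A$ is $(z,\eta,\epsilon)$-flat with probability at least $\frac12$, where $\eta=\tau g$, $3t<\tau\le t_0$, and $\epsilon\le\frac16$. Let
\[q_\tau=q(\tau/t)^{1/4},\qquad u_\tau=\beta\sqrt{q_\tau\tau^{-\theta}}\le\beta\sqrt{qt^{-\theta}}\,(\tau/t)^{-1/8}.\]
Then $q_\tau\le c_2\tau^\theta/\beta^2\le d$. Also $\log\tau\le5q_\tau$, so $\nu(\eta)^{1/q_\tau}\le C$.

Put $z'=z-\eta/2$ and $h'=\frac\eta2R_{z'}\one$. By Lemma~\ref{flat}(a), $A$ is $(z',\eta/2,\frac12)$-flat on the same event. Lemma~\ref{step} and (\ref{bt}) provide a deterministic $m\in[\frac23,2]$ with $\|h'-m\|_{q_\tau}\le Cu_\tau$, outside an event of probability $e^{-q_\tau}$. The resolvent identity and Lemma~\ref{flat}(c) then give, at every vertex,
\[R_{z'}\one=(1+m)R_z\one+R_z(h'-m)=(1+O(u_\tau))(1+m)R_z\one.\]
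Thus $A$ is $(z',\eta/(1+m),\epsilon+Cu_\tau)$-flat.

Each step divides $\tau$ by a number in $[\frac53,3]$. Repeat it until $\tau\in[t,3t]$. Over all steps, $\sum u_\tau\le C\beta\sqrt{qt^{-\theta}}$ and $\sum e^{-q_\tau}\le Ce^{-q}$, so the conditions for a step persist if $c_2$ is small and $C_2$ is large. A last use of Lemma~\ref{flat}(a) reaches $\eta=tg$ and at most triples the error.
\end{proof}

Suppose $\beta$ is bounded. For a large constant $t_1$ and $t_1\le t\le t_0$, the choice $q=c_2t^\theta/\beta^2$ is allowed. Lemma~\ref{flat}(d) and (\ref{bt}) give
\[\PP(\|\psi\|_\infty^2>Ct^{k/2})\le C\exp(-c_2t^\theta/\beta^2)+n^{-10}.\]
At $t=t_0$ the right side is at most $2n^{-10}$, and $\|\psi\|_\infty^2\le n$ always. Together with (\ref{es}), this shows
\begin{equation}\label{ui}
\E[\|\psi\|_\infty^4]=O(1),\qquad\Var(\lambda_1)=O(\sigma^2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th2}(a)]
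Proposition~\ref{p2} with $t=1$ and $q=1/\beta$ gives flatness at $\eta=g$ with error $o(1)$ and probability $1-o(1)$. By Lemma~\ref{perron}, $\|\psi-1\|_\infty\to0$ in probability. The variables $\|\psi^2-1\|_2^2\le\|\psi\|_\infty^2$ are uniformly integrable by (\ref{ui}), so their means tend to zero, and (\ref{es}) concludes the proof.
\end{proof}

\subsection{Adding Edges in a Cube}

The lower bounds on fluctuations come from perturbing the law of $A$, an approach developed in general by Chatterjee~\cite{Ch}. For $\tau\ge1$, let $l=L/\sqrt\tau$. Call $Q=\{x:|x-x_Q|<l/2\}$ a \emph{$\tau$-cube}, let $f_Q(x)=(1-2|x-x_Q|/l)_+$, and denote by $\lambda_Q(A)$ the largest eigenvalue of $A$ restricted to $Q$.

For $0<s\le\kappa d$, obtain $A^s$ from $A$ by adding each absent edge $xy$ with $x,y\in Q$ and $p_{xy}>0$, independently with probability $\pi=sp/(d(1-p))$. These edges now have probability $p(1+s/d)$. The likelihood ratio of one edge is $1+y$, where $\E[y]=0$, $|y|\le s/(\kappa d)$, and $\E[y^2]\le ps^2/(\kappa d^2)$. If $q\ge2$ and $qs\le\kappa d$, then $\E[(1+y)^q]\le1+q^2\E[y^2]$. Hölder's inequality thus gives, for any set of graphs $\mathcal E$,
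\begin{equation}\label{holder}
\PP(A^s\in\mathcal E)\le\PP(A\in\mathcal E)^{1-1/q}\exp\Big(\frac{qs^2|Q|}{\kappa d}\Big).
\end{equation}

\begin{lemma}\label{sprinkle}
Suppose $A$ is $(z,\eta,\frac12)$-flat, $Q$ is a $\tau$-cube, $\tau g\le\eta=o(d)$, and $\nu(\eta)/n=o(s)$. Then $\lambda_Q(A)\ge z-C\eta$. Conditionally on $A$, with probability $1-o(1)$,
\[\lambda_Q(A^s)\ge\lambda_Q(A)+s/2.\]
\end{lemma}

\begin{proof}
Here $l/W\to\infty$, so $\ip{f_Q}{\cL f_Q}\le C\tau g\|f_Q\|_2^2$. The test function $hf_Q$ and Lemma~\ref{flat}(b) give the first claim. In particular, $\lambda_Q(A)=(1+o(1))d$.

Let $\phi\ge0$ be an eigenvector for $\lambda_Q(A)$, extended by zero, with $\|\phi\|_2=1$. Then $A\phi\ge\lambda_Q(A)\phi$, and Lemma~\ref{flat}(d) gives $\|\phi\|_\infty^2\le C\nu(\eta)$. On $\Omega$,
\[\ip\phi{\cL\phi}\le2\ip\phi{\cL_A\phi}\le2((1+\epsilon_0)d-\lambda_Q(A))=o(d).\]
Consequently, $\ip\phi{(A^s-A)\phi}$ has conditional mean $\pi(p^{-1}\ip\phi{P\phi}-\lambda_Q(A))=(1+o(1))s$. Its conditional variance is at most $2\pi D\|\phi\|_\infty^2/n\le Cs\nu(\eta)/n=o(s^2)$. Chebyshev's inequality completes the proof.
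\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}(b)]
Now $g\asymp\sigma$, constants may depend on $\beta_0$, and the variance bound is (\ref{ui}). Fix a large $t$. By Proposition~\ref{p2}, for $n$ large, $A$ is $(z,tg,\frac12)$-flat outside an event of probability $Ce^{-ct^\theta}$. Flatness gives $\lambda_1\in[z-2tg,z]$, so $|\E[\lambda_1]-z|\le3tg$ by (\ref{ui}). Hence
\[\PP(\lambda_1-\E[\lambda_1]>3tg)\le Ce^{-ct^\theta}.\]
Next take a $t$-cube and $s=C'tg$ with $C'$ large. Since $ng\to\infty$, Lemma~\ref{sprinkle} applies and gives $\PP(\lambda_1(A^s)>z+4tg)\ge\frac12$. As $s^2|Q|/d\le Ct^\theta$, (\ref{holder}) with $q=2$ yields
\[\PP(\lambda_1-\E[\lambda_1]>tg)\ge\PP(\lambda_1>z+4tg)\ge\tfrac14e^{-Ct^\theta}.\qedhere\]
\end{proof}

\subsection{Localized Regime}

\begin{proof}[Proof of Theorem~\ref{th2}(c)]
Fix a large $\omega$. The constants $c,C,C'$ below do not depend on it.

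\underline{Step 1:} Choice of scales. Let
\[\tau^\theta=\frac{\beta^2}{\omega^4\log\beta},\qquad s=\omega\tau g,\qquad q=\omega\log\beta,\qquad(\eta/g)^\theta=C'\beta^2\log n.\]
Since $\theta<2$, $\tau g/\sigma=\tau/\beta\to\infty$. By (\ref{units}), $(\eta/d)^\theta\asymp\log n/(dW^k)$, so $\tau g\le\eta=o(d)$. For $C'$ large, (\ref{bt}) gives $b(\eta)\log n\le c_1$. Thus $A$ is $(z,\eta,\frac12)$-flat with probability at least $1-n^{-10}$. Using (\ref{units}), $\log\beta\le C\log n$, and $W\ge\sqrt{\log n}$,
\[\frac{\nu(\eta)}{ns}=\frac{b(\eta)\eta^2}{ds}=O_\omega\Big(\Big(\frac{(\log n)^{1+k/2}}{dW^k}\Big)^{1/\theta}\Big)=o(1),\]
so Lemma~\ref{sprinkle} applies. Also $qs/d=O_\omega(d^{-4/3}\log n)=o(1)$, and $qs^2|Q|/d\le C/\omega$ for a $\tau$-cube $Q$.

\underline{Step 2:} Reduction to cubes. Let $\mathcal Q$ consist of the $\tau$-cubes centered on a maximal $l/4$-separated set. Each meets at most $C$ others, and $\log|\mathcal Q|\le C\log\beta$. The functions $\chi_Q=f_Q/(\sum_{Q'}f_{Q'}^2)^{1/2}$ are $C/l$-Lipschitz, and their squares sum to one. The IMS localization formula (see \cite{Si}) reads
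\[\ip f{Af}=\sum_Q\ip{\chi_Qf}{A\chi_Qf}+\frac1{2n}\sum_{x,y}a_{xy}f(x)f(y)\sum_Q(\chi_Q(x)-\chi_Q(y))^2.\]
It shows that on $\Omega$, for $f\ne0$,
\begin{equation}\label{ims}
\frac{\ip f{Af}}{\|f\|_2^2}\le\max\{\lambda_Q(A):Q\in\mathcal Q,\ Q\cap\operatorname{supp}f\ne\emptyset\}+C\tau g.
\end{equation}

\underline{Step 3:} Anticoncentration. Let $Y$ be the maximum of $\lambda_Q(A)$ over a deterministic subfamily of $\mathcal Q$ of size $M\to\infty$. It is shown that uniformly over intervals $I=[a-s/4,a]$,
\begin{equation}\label{anti}
\PP(Y\in I)\le C\omega^{-1/2}+o(1).
\end{equation}
The probability $u=\PP(\lambda_Q(A)>a)$ does not depend on $Q$. The subfamily contains $cM$ disjoint cubes, so $\PP(Y\le a)\le e^{-cMu}$. This suffices when $Mu\ge\sqrt\omega$. Otherwise, $\lambda_Q(A^s)\ge\lambda_Q(A)$, Lemma~\ref{sprinkle}, and (\ref{holder}) give
\[u+\tfrac12\big(\PP(\lambda_Q(A)\in I)-n^{-10}\big)\le\PP(\lambda_Q(A^s)>a)\le e^{C/\omega}M^{2/q}(u+M^{-2}).\]
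Since $M^{2/q}\le e^{C/\omega}$, it follows that $M\PP(\lambda_Q(A)\in I)\le C\omega^{-1/2}+o(1)$. A union bound proves (\ref{anti}).

\underline{Step 4:} Conclusion. For the whole family, $Y\le\lambda_1\le Y+C\tau g$ on $\Omega$ by (\ref{ims}). As $\sigma=o(\tau g)$, the first claim follows from (\ref{anti}) upon letting $n\to\infty$ and then $\omega\to\infty$.

For the second, partition the torus into $N=O_\alpha(1)$ sets of diameter at most $\alpha L/4$. Call a set \emph{heavy} if it carries a fraction at least $\alpha/N$ of $\sum_x\psi(x)^2$. Fix two sets at distance at least $\alpha L/4$. For $i=1,2$, let $\chi_i$ be a $16/(\alpha L)$-Lipschitz cutoff that equals one on the $i$th set and vanishes outside its $\alpha L/16$-neighborhood. Let $Y_i$ be the maximum of $\lambda_Q(A)$ over the cubes meeting that neighborhood.

If $\Omega$ holds and the $i$th set is heavy, (\ref{gs2}) shows that $\chi_i\psi$ has Rayleigh quotient $\lambda_1-O_\alpha(g)$. Hence $\lambda_1-C\tau g\le Y_i\le\lambda_1$ for $n$ large, by (\ref{ims}). But $Y_1,Y_2$ are independent because $l=o(L)$, so (\ref{anti}) bounds the probability that both sets are heavy by $C\omega^{-1/2}+o(1)$. As $\omega$ is arbitrary, with probability tending to one all heavy sets lie in one ball of radius $\alpha L$. The remaining sets carry a fraction at most $\alpha$.
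\end{proof}

\section{Anderson Limit}\label{s4}

This section proves Theorem~\ref{th3}. All estimates are uniform over band models with $n$ large, $\beta$ in a fixed compact subset of $(0,\infty)$, and
\begin{equation}\label{range}
\ell:=\log n,\qquad d\ge\ell^{300},\qquad\ell^{-40}/4\le r\le\ell^{-40}.
\end{equation}
By (\ref{beta}), such models have $k\le3$, $g\asymp\sqrt{d/n}$, $W/L\le Cn^{-1/4}$, and $W\ge cn^{1/21}$.

Let $T_yf=f(\cdot+y)$, and let $\Pi$ be the average of the shifts $T_y$ with weights proportional to $\varphi_r(y/L)$. Define
\[\tilde A=P+\operatorname{diag}(\Pi(A\one-d)).\]
Subsection~\ref{s41} compares $A$ with $\tilde A$, and subsection~\ref{s42} compares $\tilde A$ with the continuum operator.

\subsection{Comparison with a Smooth Potential}\label{s41}

\begin{proposition}\label{p3}
There exist deterministic $z,\tilde z$ such that with probability at least $1-n^{-9}$,
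\[\max_{j\le J}|(\lambda_j(A)-z)-(\lambda_j(\tilde A)-\tilde z)|\le C(J)\,g/\ell.\]
\end{proposition}

\begin{proof}
\underline{Step 1:} Two landscapes. The matrix $\tilde A$ is a translation-covariant function of $A$. Its off-diagonal entries are nonnegative, and its row sums lie in $[0,2d]$ on $\Omega$. It satisfies (\ref{gs}) with $p_{xy}$ in place of $a_{xy}$, as well as
\[|\ip w{(\tilde A-\tilde A')f}|\le\|f\|_\infty\ip{\Pi|w|}{|A-A'|\one}.\]
These are the only properties used in Lemmas~\ref{flat}, \ref{step} and Proposition~\ref{p1}, which therefore hold for $\tilde A$.

Take $\eta=\ell^8g$, so that $b(\eta)\le C\ell^{-4}$ by (\ref{bt}). On an invariant event $S$ with $\PP(S^c)\le2n^{-10}$, the matrices $A,\tilde A$ are $(z,\eta,\epsilon)$-flat and $(\tilde z,\eta,\epsilon)$-flat, respectively, with $\epsilon=o(1)$. Denote their landscapes by $h,\tilde h$.

Partition the torus into at most $Cr^{-3}$ cells of diameter at most $rL$, and assign each pair $xy$ with $p_{xy}>0$ to the cell of one endpoint. For each cell, apply the matrix Chernoff inequality to the weights equal to $a_{xy}$ on its pairs and to $p_{xy}$ elsewhere. With probability at least $1-n^{-30}$, the contributions of the cell to $\cL_A$ and to $\cL$ differ by a matrix between $-\epsilon_0\cL$ and $\epsilon_0\cL$. Include in $S$ these conditions for all cells and all translates of the partition. Then $S$ is still invariant, and $\PP(S^c)\le3n^{-10}$.

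By Lemma~\ref{flat}(a) and continuity, lowering one of $z,\tilde z$ by at most $2\epsilon\eta$ achieves
\begin{equation}\label{means}
\E[h(x)\mid S]=\E[\tilde h(x)\mid S],
\end{equation}
while flatness persists with error $3\epsilon$. Let $\cR=g(z-A)^{-1}$ and $\tilde\cR=g(\tilde z-\tilde A)^{-1}$. By (\ref{green}), on $S$,
\begin{equation}\label{small}
\|\cR\delta_x\|_2+\|\tilde\cR\delta_x\|_2\le C\ell^{-2}.
\end{equation}
For a vertex $x$ and $|y|,|y'|\le2rL$, consider
\[F_1=\|\cR\delta_x-T_{y'}\tilde\cR\delta_{x+y}\|_2,\qquad F_2=h(x)-\tilde h(x+y).\]
Let $S_a\subset S$ be the invariant event on which $\ell F_1\le a$ and $|F_2|\le a$ for all such $x,y,y'$. Then $S_2=S$. The next two steps show that if $\PP(S\setminus S_a)\le n^{-10}$, then
\begin{equation}\label{contract}
\PP(S_a\setminus S_{a'})\le n^{-20},\qquad a'=C(\ell^{-1/2}a+\ell^{-9}).
\end{equation}

\underline{Step 2:} Means on $S_a$. By (\ref{means}), $\E[F_2\mid S_a]=O(n^{-10})$. For $F_1$, write $\cR=hGh$ and $\tilde\cR=\tilde h\tilde G\tilde h$, and let $G_0=g(\cL+\eta)^{-1}$. The quadratic forms of $gG^{-1}$ and $g\tilde G^{-1}$ are given by (\ref{gs}). On $S_a$, the products $h(v)h(v')$ and $\tilde h(v)\tilde h(v')$, over the pairs $vv'$ of one cell, are all within $O(a)$ of a single bounded number. Since $r^{-3}\epsilon_0\le C\ell^{-10}$, the conditions included in $S$ give
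\begin{equation}\label{forms}
|\ip f{(G^{-1}-\tilde G^{-1})f}|\le C(a+\ell^{-10})\ip f{G_0^{-1}f}.
\end{equation}
Together with Lemma~\ref{flat}(b), this shows that $G$, $\tilde G$, and $G-\tilde G$ have the form $G_0^{1/2}MG_0^{1/2}$, with $\|M\|\le C$ for the first two and $\|M\|\le C(a+\ell^{-10})$ for the third.

In the Schatten $4$-norm, (\ref{symbol}) gives $\|G_0^{1/2}\|_{S_4}^4\le Cb(\eta)\le C\ell^{-4}$, and for $|y|\le2rL$,
\[\|(1-T_y)G_0^{1/2}\|_{S_4}^4\le C\sum_{\xi\ne0}\frac{\min(1,r|\xi|)^4}{|\xi|^4}+\frac{Cng^2}{d^2}\le C\Big(r+\frac1d\Big)\le C\ell^{-40}.\]
Now $T_{y'}\tilde\cR T_{-y}=h_1T_{y'}\tilde GT_{-y}h_2$, where $h_1,h_2$ are shifts of $\tilde h$, each within $a$ of $h$. Hölder's inequality for Schatten norms thus bounds the Hilbert--Schmidt norm:
\[\|\cR-T_{y'}\tilde\cR T_{-y}\|_{HS}\le C(\ell^{-2}a+\ell^{-10}).\]
The square of the left side is the average of $F_1^2$ over $x$. By invariance, the same bound holds for $\E[F_1\mid S_a]$.

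\underline{Step 3:} Fluctuations on $S_a$. Take $A,A'\in S_a$ and a vector $\phi$. With primes referring to $A'$, put
\[u=\cR\delta_x,\qquad\tilde u=\tilde\cR\delta_{x+y},\qquad f=\cR'\phi,\qquad\tilde f=\tilde\cR'T_{-y'}\phi.\]
By the resolvent identity and the symmetry of $\Pi$, the values of $\ip{\cR\delta_x-T_{y'}\tilde\cR\delta_{x+y}}\phi$ at $A$ and at $A'$ differ by
\[\frac1{gn}\sum_{v,v'}(a_{vv'}-a'_{vv'})\big[u(v)f(v')-\Pi(\tilde u\tilde f)(v)\big].\]
Only pairs with $|v-v'|\le W\le rL$ contribute. For these, the bracket is bounded in absolute value by the average, over the shifts $|s|\le rL$ defining $\Pi$, of
\[|u(v)-\tilde u(v+s)|\cdot\|f\|_\infty+\tilde u(v+s)\cdot m_\phi,\qquad m_\phi:=\max_{|v_1-v_2|\le2rL}|f(v_1)-\tilde f(v_2)|.\]
Here $\|u-T_s\tilde u\|_2\le a/\ell$ and $\|\tilde u\|_2\le C\ell^{-2}$.

If $\|\phi\|_2=1$, then $\|f\|_\infty\le C\ell^{-2}$ by (\ref{small}). Also $m_\phi\le a/\ell$, because $f(v_1)-\tilde f(v_2)=\ip{\cR'\delta_{v_1}-T_{y'}\tilde\cR'\delta_{v_2}}\phi$. These bounds involve neither $A'$ nor $\phi$, so $F_1$ satisfies the hypothesis of Lemma~\ref{conc} with $\|w_A\|_2\le C\ell^{-3}a/g$.

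If $\phi=\ell^8\one$, then $f=h'$ and $\tilde f=\tilde h'$, so $\|f\|_\infty\le2$ and $m_\phi\le a$. Thus $F_2$ satisfies the same hypothesis with $\|w_A\|_2\le C\ell^{-1}a/g$.

Use Lemma~\ref{conc} with $q=30\ell$, Markov's inequality, and a union bound over $x,y,y'$. Outside an event of probability $n^{-20}$, every $F_1$ is within $C\ell^{-5/2}a$ of its conditional mean, and every $F_2$ is within $C\ell^{-1/2}a$ of its own. With Step 2, this proves (\ref{contract}).

\underline{Step 4:} Conclusion. Eighteen applications of (\ref{contract}) give $\PP(S_a)\ge1-n^{-9}$ for $a=C\ell^{-9}$. The numbers $(z-\lambda_j(A))/g$ are the min-max values of $\ip f{G^{-1}f}/\|hf\|_2^2$, and likewise for $\tilde A$. On $S_a$, the two quotients have ratio $1+O(\ell^{-9})$ by (\ref{forms}). Their first $J$ min-max values are $O(\ell^8)$ by Lemma~\ref{flat}(b), and the claim follows.
\end{proof}

\subsection{Passage to the Continuum}\label{s42}

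Fix $J$. For random vectors $X,Y$ in $\mathbb R^J$, let $\operatorname{dist}(X,Y)$ be the infimum, over $a\in\mathbb R$, of the Prokhorov distance between the laws of $X$ and $Y+(a,\dots,a)$. This is a pseudometric. Write $X_n=(\lambda_j(A)/g)_{j\le J}$ and $\Lambda^{\beta,r}=(\Lambda_j^{\beta,r})_{j\le J}$.

\begin{lemma}\label{cont}
Under (\ref{range}), $\operatorname{dist}(X_n,\Lambda^{\beta,r})\le C/\ell$.
\end{lemma}

\begin{proof}
Identify a vertex $x$ with $x/L\in\mathbb T^k$. Let $\zeta=(A\one-d)/g$ and $\hat\zeta(\xi)=\ip{e_{-\xi}}\zeta$ for $\xi\in\mathbb Z^k$. Then $(\tilde A-d)/g=-\cL/g+V$, where $V$ is the restriction to the lattice of the smooth function with Fourier coefficients
\[\hat V(\xi)=Z^{-1}\hat\varphi(r\xi)\hat\zeta(\xi),\qquad Z=\frac1n\sum_y\varphi_r(y/L)=1+O\Big(\frac1{rL}\Big).\]
As $\E|\hat\zeta(\xi)|^2\le C$, one has $\E\|V\|_\infty\le Cr^{-3}$. Hence $\|V\|_\infty\le r^{-4}$ outside an event of probability $Cr$.

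\underline{Step 1:} Coupling. Let $K=n^{1/100}$, and cut $\mathbb T^k$ into boxes with sides of order $1/K$, each a union of lattice cells. Assign every pair with $p_{xy}>0$ to an endpoint, in such a way that each vertex receives $D/2$ pairs. The centered edge counts of the boxes, multiplied by $2/(ng)$, are independent, and their variances are $\beta^2$ times the volumes.

By the $L^1$ Berry--Esseen theorem (see \cite{CGS}), a sum of independent centered variables bounded by $M$ can be coupled within $CM$ in $L^1$ with a normal variable of the same variance. Thus each rescaled count can be coupled with the integral of $\beta\Xi$ over its box, with error $C/(ng)\le Cn^{-1/2}$. Replacing $e_{-\xi}$ by a constant on each box changes $\hat\zeta(\xi)$ and $\hat\Xi(\xi)$ by $O(|\xi|/K)$ in $L^2$. Therefore
\[\E|\hat\zeta(\xi)-\beta\hat\Xi(\xi)|\le C(|\xi|/K+K^3n^{-1/2}).\]
Summing against $|\hat\varphi(r\xi)|$ gives $\E\|V-\beta\,\Xi*\varphi_r\|_\infty\le n^{-c}$.

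\underline{Step 2:} Discretization. Compress $-\cL/g+V$ and $\Delta+V$ to the modes $|\xi|\le K$. All other modes have kinetic energy at least $cK^2$. The cross term between a low-frequency part $f_1$ and a high-frequency part $f_2$ is at most $K^{-1}\|f_1\|_2^2+K\|V\|_\infty^2\|f_2\|_2^2$. By the min-max principle, the $J$ largest eigenvalues of each operator change by at most $1/K$ when $\|V\|_\infty\le r^{-4}$.

On the retained modes, Taylor's formula in (\ref{symbol}) gives
\[\gamma_\xi/g=4\pi^2\,\xi\cdot\xi+O(K^2/W+K^4W^2/L^2)=4\pi^2\,\xi\cdot\xi+O(n^{-c}).\]
The two compressed potentials differ in norm by at most $\sum_{|\xi|\ge L/2}|\hat V(\xi)|$, whose mean decays faster than any power of $n$. Markov's inequality and Proposition~\ref{p3} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
The parameter $\beta=\beta_n$ varies with $n$, so the convergence of $\Lambda^{\beta,r}$ as $r\to0$ is needed uniformly in $\beta$. Lemma~\ref{cont} itself provides this. Take $\beta\in[\beta_0/2,2\beta_0]$ and $r$ small, and choose $L$ with $(\log L^k)^{-40}\in[r,2r]$. By (\ref{beta}), there are $W$ and $p\in[\frac14,\frac12]$ giving exactly this $\beta$: the factor $(1-p)/p$ covers $[1,3]$, while consecutive values of $DW^4$ have ratio tending to one. This auxiliary model satisfies (\ref{range}) for both $r$ and $r/2$, whereby
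\[\operatorname{dist}(\Lambda^{\beta,r},\Lambda^{\beta,r/2})\le Cr^{1/40}.\]
These bounds are summable over dyadic $r$. Applying Lemma~\ref{cont} to the original sequence, with a dyadic scale satisfying (\ref{range}), gives
\[\operatorname{dist}(X_n,\Lambda^{\beta_n,r})\le Cr^{1/40}\]
for every fixed small dyadic $r$ and all large $n$.

For fixed $r$, the vector $\Lambda^{\beta,r}$ is continuous in $\beta$. Letting $n\to\infty$ and then $r\to0$ shows that, for some deterministic $a_n$,
\[((\lambda_j(A)-a_n)/g)_{j\le J}\Rightarrow(\Lambda_j^{\beta_0})_{j\le J}.\]
The first coordinate is tight and has bounded variance by (\ref{ui}), so it is uniformly integrable. Hence $(\E[\lambda_1(A)]-a_n)/g\to\E[\Lambda_1^{\beta_0}]$, and the theorem follows.
\end{proof}

\end{document}
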